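\documentclass[twoside,tbtags,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Hitting Times without Interlacing]
{Hitting Times without Interlacing:\\ A Universality Theorem for Nonreversible Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reversible Markov chain started in stationarity, the interlacing eigenvalues theorem determines which hitting-time distributions are possible and how many states each one requires. We show that without reversibility the corresponding conditions can be arbitrarily complicated. Every compact semialgebraic set occurs, for some $n$, as an affine slice of the set of absorption-time distributions of chains with $n$ transient states, in discrete or continuous time. It also occurs as an affine slice of the set of characteristic polynomials of stochastic matrices of size $n+1$. It follows that two long-standing problems, the minimal representation problem for phase-type distributions and the nonnegative inverse eigenvalue problem, are complete for the existential theory of the reals. Unconditionally, neither can be solved by polynomial inequalities of degree less than exponential in a fixed power of the number of states.
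\end{abstract}

\maketitle

\section{Introduction and Outline of the Construction}\label{S:intro}

Several classical theorems describe a hitting-time distribution by means of eigenvalues. They are due to Karlin and McGregor~\cite{KM} for birth-and-death chains, to Brown and Shao~\cite{BS} for skip-free chains, and to Brown~\cite{Brown} for reversible chains started in stationarity. Fill~\cite{Fill}, Diaconis and Miclo~\cite{DM}, Miclo~\cite{Miclo}, and Fill and Lyzinski~\cite{FL} have reproved and extended these theorems by intertwining the given chain with a simpler one, such as a pure-birth chain or a star, which is built from the eigenvalues and has no more states than the given chain.

These constructions also solve an inverse problem. Let $P$ be an irreducible transition matrix on $\{0,\dots,n\}$ with stationary distribution $\pi$, and let $P_0$ be obtained by deleting row and column $0$. By renewal theory, the hitting time $T_0$ of state $0$ satisfies
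\begin{equation}\label{brown}
\EE_\pi\, z^{T_0}=\frac{\pi(0)}{1-z}\,\frac{\det(I-zP)}{\det(I-zP_0)}.
\end{equation}
If $P$ is reversible, then the eigenvalues of $P$ and $P_0$ interlace. Conversely, any lists $1=\lambda_0>\gamma_1>\lambda_1>\dots>\gamma_n>\lambda_n\ge0$ are the eigenvalues of $P$ and $P_0$ for a star chain with $n$ spokes; see \cite{AB} and \cite[Section~3.2]{FL}.

Formula~\eqref{brown} does not need reversibility, so one would like to know what replaces interlacing for a general chain. We prove that every bounded system of polynomial equations and inequalities occurs among the conditions that replace it. The results are stated in Section~\ref{S:results}. Section~\ref{S:example} presents the main device in a small example, which already shows that skip-free chains cannot serve as a canonical form. Sections~\ref{S:factor}--\ref{S:main} contain the proof of the main theorem, and Section~\ref{S:cons} derives its consequences.

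\smallskip
\emph{Notation}: We write $\chi_B(z):=\det(I-zB)$. For matrices of a given size, $\chi_B$ carries the same information as the characteristic polynomial or the traces $\tr B^t$, $t\ge1$. A real matrix is \emph{Metzler} if its off-diagonal entries are nonnegative. We regard $B$ as a weighted digraph with an edge $u\to v$ when $B(u,v)\ne0$. The weight of a walk is the product of the weights of its edges, so $\tr B^t$ is the total weight of the closed walks of length $t$ with a marked starting point. A \emph{cycle} is a closed walk with no repeated state. The unit row vectors are $e_j$, and $\one_J:=\sum_{j\in J}e_j$.

\subsection{Two inverse problems}

\begin{definition}
\emph{A distribution on $\{1,2,\dots\}$ (respectively, on $(0,\infty)$) is of \emph{phase type} if it is the law of the absorption time of a finite discrete-time (resp., continuous-time) Markov chain, with any initial distribution on the transient states. Its \emph{order} is the least possible number of transient states. If $T$ has the discrete law $\mu$, then $\mu^{\rm c}$ denotes the law of a sum of $T$ independent $\mathrm{Exp}(1)$ variables.}
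\end{definition}

O'Cinneide~\cite{OC90} characterized the phase-type distributions. The \emph{minimal representation problem} asks for the order of a given one. It is a central open problem of that theory~\cite{OC99,CM} and, as the minimal positive realization problem, of the theory of positive linear systems~\cite{BF}. Canonical forms are known for order at most three~\cite{HT}. We know of no earlier hardness result for this problem. For probabilistic automata over larger alphabets, minimization is NP-hard~\cite{KW} and may require irrational numbers~\cite{CKMSW}.

The \emph{nonnegative inverse eigenvalue problem}, which goes back to Kolmogorov and Suleimanova, asks which polynomials of degree $n$ are characteristic polynomials of nonnegative, or of stochastic, $n$-by-$n$ matrices; see~\cite{NIEP} for a survey. It is solved for $n\le4$. Boyle and Handelman~\cite{BH} solved the version for primitive matrices in which any number of zero eigenvalues may be appended. For each $n$ the answer is a semialgebraic set, so some finite list of polynomial inequalities describes it. Borobia and Canogar~\cite{BC} showed that the problem is NP-hard.

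\subsection{Main results}\label{S:results}

\begin{theorem}\label{T:main}
Let $S$ be a closed semialgebraic subset of $[0,1]^m$. There exist an integer $n$, a polynomial $D$ of degree $n$ with $D(0)=1$, and an injective affine map $x\mapsto\mu_x$ from $[0,1]^m$ into the discrete phase-type distributions, with the following properties. If $G_x$ is the generating function of $\mu_x$, then
\[
p_x(z):=D(z)\,[1-zG_x(z)]
\]
is a polynomial of degree at most $n+1$. For each $x\in[0,1]^m$ the following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $x\in S$.
\item[{\rm(b)}] Some ergodic transition matrix $P$ on $\{0,\dots,n\}$ has $\chi_P=p_x$ and $\chi_{P_0}=D$.
\item[{\rm(c)}] The distribution $\mu_x$ has order at most $n$.
\item[{\rm(d)}] The distribution $\mu_x^{\rm c}$ has order at most $n$.
\item[{\rm(e)}] Some Metzler matrix $B$ of size $n+1$ has $\chi_B=p_x$.
\end{enumerate}
\end{theorem}

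Since (b) and (e) are equivalent, one may equally ask for $B$ to be nonnegative, or stochastic, or the identity plus a generator. The stationary hitting time~\eqref{brown} is treated in Remark~\ref{R:stat}.

Recall that $\ER$ is the class of decision problems that reduce in polynomial time to the solvability, over the reals, of a system of polynomial equations and inequalities with integer coefficients. It contains NP and is contained in PSPACE~\cite{Canny}.

\begin{corollary}\label{C:complete}
The following problems are $\ER$-complete.
\begin{enumerate}
\item[{\rm(a)}] Given $n$ and an absorbing chain with rational data, in discrete or in continuous time, decide whether its absorption time has order at most $n$.
\item[{\rm(b)}] Given a monic polynomial with rational coefficients, decide whether it is the characteristic polynomial of a nonnegative matrix. The same holds for stochastic matrices and for generators.
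\end{enumerate}
\end{corollary}

The next corollary limits the form of a solution to either problem, with no complexity-theoretic assumption.

\begin{corollary}\label{C:algebra}
{\rm(a)} There is $c>0$ such that the following holds for infinitely many $n$. Any description of the characteristic polynomials of $n$-by-$n$ stochastic {\rm(}or nonnegative{\rm)} matrices, as a finite Boolean combination of polynomial equations and inequalities in the coefficients, uses a polynomial of degree at least $2^{n^c}$. The same is true of the discrete distributions of order at most $n$, with the coefficients of the numerator and denominator of the generating function as coordinates.

{\rm(b)} For every real algebraic number $\xi$ there is an absorbing chain with rational data such that, for every smallest chain with the same absorption-time law, $\xi$ lies in the field generated by the initial and transition probabilities. Likewise, there is a rational polynomial that is the characteristic polynomial of a stochastic matrix, but only of nonnegative matrices whose entries generate a field containing~$\xi$.
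\end{corollary}

In particular, a minimal representation cannot in general be found by radicals.

\subsection{Strategy}

A reversible chain can be replaced by a star with the same spectral data. We go the other way and design spectral data that leave almost no freedom in the chain. There are four steps.
\begin{enumerate}
\item[1.] Encode $S$ in a matrix $M=M(x)$ that has a nonnegative factorization of inner dimension $r$ exactly when $x\in S$.
\item[2.] Build a star of long cycles, one for each row and column of $M$, together with $r$ shorter cycles. Arrange for the entries of $M$ to appear as traces.
\item[3.] Show that every nonnegative matrix with these traces contains the same cycles, and that they use up all the states.
\item[4.] Show that the weight passing from row cycles to column cycles must cross at most $r$ states. This factors $M$.
\end{enumerate}

Universality theorems originate with Mn\"ev~\cite{Mnev}. Shitov~\cite{Shitov} proved one for nonnegative matrix factorization, after Vavasis~\cite{Vavasis} had proved NP-hardness by way of nested simplices. Step~1 is in that spirit, but we need factorizations of a special triangular form and so give a separate proof. Factorizations are applied to automata in~\cite{CKMSW}, where the alphabet supplies the row and column indices. A hitting time has no alphabet, and Steps 2--4 are needed to overcome this.

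\section{An illustrative example: A star of cycles}\label{S:example}

Consider a chain with a hub $0$ and three disjoint directed paths, which we call \emph{petals}, having $\ell_1=14$, $\ell_2=17$, and $\ell_3=23$ states. From the hub the chain moves to the first state of a uniformly chosen petal, and it then advances one state per step. From the last state of a petal it moves with equal probabilities to the first state of that petal or to the hub. Let $P$ be the transition matrix, which has size $55$.

\begin{proposition}\label{P:example}
Every Metzler matrix $B$ of size $55$ with $\chi_B=\chi_P$ has three cycles, each of length greater than one, any two of which meet in the same single state. Consequently, no such $B$ is skip-free {\rm(}\,that is, Hessenberg{\rm)}.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{metzler}
0=\tr B^2=\sum_vB(v,v)^2+\sum_{u\ne v}B(u,v)B(v,u),
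\end{equation}
so $B$ has zero diagonal and is nonnegative. Hence $B$ and $P$ have closed walks of the same lengths. Up to $41$, these lengths are
\[
14,\ 15,\ 17,\ 18,\ 23,\ 24,\ 28,\ 29,\ 30,\ 33,\ 34,\ 35,\ 36,\ 39.
\]
In particular, closed walks of length less than $28$ are cycles. Let $V_i$ be the set of states of $B$ lying on a cycle of length $\ell_i$, so that $|V_i|\ge\ell_i$.

Two closed walks that share a state can be spliced into one. For $i\neq j$, neither $\ell_i+\ell_j$ nor $\ell_i+\ell_j+1$ is in the list. So the sets $V_i$ are disjoint, and a cycle of length $\ell_i+1$ avoids $V_j$. If the sets $V_i$ covered all $55$ states, each would therefore need $\ell_i+1$ states, for a total of $57$. Thus exactly one state is left over and $|V_i|=\ell_i$. That state, together with $V_i$, carries a cycle of length $\ell_i+1$.

If $B(u,v)=0$ whenever $v>u+1$, then the states of any cycle form an interval. Three intervals, each with more than one point, cannot pairwise meet in the same single point.
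\end{proof}

Grussler and Rantzer~\cite{GR} showed that every Metzler matrix of size at most $4$ is similar to a Metzler Hessenberg matrix, and asked about larger sizes. Proposition~\ref{P:example} gives a negative answer. The counting argument in its proof will reappear in Lemma~\ref{L:skeleton}.

\section{Polynomial equations and nonnegative factorizations}\label{S:factor}

\subsection{A normal form}

By a \emph{system} we mean a finite list of linear equations and of equations $y_ay_b=y_c$, in variables that range over $[0,1]$. We say that it is \emph{solvable at} $x\in[0,1]^m$ if it has a solution whose first $m$ variables equal $x$. The following two lemmas are proved in the Appendix.

\begin{lemma}\label{L:system}
For every closed semialgebraic $S\subseteq[0,1]^m$ there is a system that is solvable at $x$ if and only if $x\in S$.
\end{lemma}

\begin{lemma}\label{L:normal}
From a system one can construct a larger set of variables $(y_j)_{j\in J}$, a list of linear equations $c\cdot y=\tau$, and a family of disjoint triples $(u,v,v')$ of elements of $J$, with the following properties.

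{\rm(a)} In each equation $c\ge0$ is constant, $\tau$ is affine in $x$, and $0<\tau<|c|:=\sum_jc_j$ for all $x\in[0,1]^m$. The numbers $\tau$ determine $x$.

{\rm(b)} The solutions at $x$ are exactly the restrictions of those $y\in[0,1]^J$ that satisfy the linear equations and admit, for each triple, numbers $s,s'\ge0$ with
\begin{equation}\label{triple}
s+2s'\ge1,\qquad y_v+(1-y_u)s\le1,\qquad y_{v'}+(2-y_u)s'\le1.
\end{equation}
When $s,s'$ exist, they may be taken in $[0,1]$.
\end{lemma}

\subsection{The factorization problem}

Fix a system and its normal form. Label $J$ as $\{4,\dots,r-1\}$, in such a way that $u<v<v'$ in each triple. Let $J_1,J_2,J_3$ be the sets of first, second, and third members of triples. Define the $r$-by-$r$ matrix $U$ by
\[
U(j,l):=2^{l-j}\ \text{ for } l\ge j,\qquad U(j,l):=0\ \text{ for } l<j.
\]

Let $W$ be the matrix whose rows are the following vectors of $\mathbb{R}^r$. First come $r$ \emph{anchor rows}:
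\begin{gather*}
w^1:=e_1U,\qquad w^2:=e_2+\one_J+\one_{J_3},\qquad w^3:=e_3+\one_J+\one_{J_2}+\one_{J_3},\\
w^u:=e_u+e_v+e_{v'}\ \text{ for each triple},\qquad w^j:=e_j\ \text{ for all other } j.
\end{gather*}
Then come two more rows,
\[
w':=e_2+e_3+\one_J,\qquad w'':=e_2+\one_J+\one_{J_1}+2\cdot\one_{J_2}.
\]
Let $H=H(x)$ be the matrix whose columns are the transposes of the following vectors. First come the \emph{anchor columns} $e_1,\dots,e_r$. Then, for each linear equation and each triple, come
\begin{equation}\label{facets}
c-\tau e_2,\qquad c-(|c|-\tau)e_3,\qquad e_2+e_3-e_u+e_v+2e_{v'}.
\end{equation}
Finally, put $M:=WH$. Note that exactly one row of $W$ has a nonzero first entry, and exactly one column of $H$ has a nonzero last entry.

\begin{proposition}\label{P:factor}
The map $x\mapsto M$ is affine and injective, and for each $x\in[0,1]^m$ the following hold.

{\rm(a)} The matrices $W$, $UH$, and $M$ are nonnegative. The matrix $M$ has a strictly positive row and no zero row.

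{\rm(b)} If the system is solvable at $x$, then there is an upper triangular $X$ with unit diagonal such that $WX^{-1}$, $XH$, and $XUX^{-1}$ are nonnegative.

{\rm(c)} If $M=W'H'$ with $W',H'\ge0$ and inner dimension at most $r$, then the system has a solution at $x$ in the field generated by the entries of $H'$.
\end{proposition}

\begin{proof}
Only the numbers $\tau$ depend on $x$, and they can be read from the row $w^2H$ of $M$. This gives the first assertion.

(a) Every row $w$ of $W$ or $U$ is nonnegative, has $w_j\ge\max(w_2,w_3)$ for $j\in J$, and has $w_v\ge w_u$ for each triple. Its inner products with the vectors~\eqref{facets} are therefore at least $(|c|-\tau)w_2$, $\tau w_3$, and $w_2+w_3$, respectively. All three bounds are nonnegative, and they are positive for $w=w^1$. The anchor columns of $M$ form a copy of $W$, so $w^1H>0$ and no row of $M$ vanishes.

(b) Take $y$ and $s,s'\in[0,1]$ as in Lemma~\ref{L:normal}(b). Let $X$ have rows
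\[
e_2X=e_2+\sum_{j\in J}y_je_j,\qquad e_3X=e_3+\sum_{j\in J}(1-y_j)e_j,\qquad e_uX=e_u+se_v+s'e_{v'},
\]
and $e_jX=e_j$ otherwise. The linear equations and the inequalities $s+2s'\ge1$ give $XH\ge0$.

If $\lambda=e_jUX^{-1}$, then $\lambda_l=0$ for $l<j$, and $\lambda_l=2^{l-j}-\sum_{j\le i<l}\lambda_iX(i,l)$ for $l\ge j$. The entries of $X$ lie in $[0,1]$, so induction gives $1\le\lambda_l\le2^{l-j}$ for $l\geq j$. Hence $UX^{-1}\ge0$, and so $XUX^{-1}\ge0$ and $w^1X^{-1}\ge0$.

For any other row $w$ of $W$, the vector $\lambda=wX^{-1}$ agrees with $w$ outside $J$. For $j\in J$,
\[
\lambda_j=w_j-w_2y_j-w_3(1-y_j),
\]
with a further $\lambda_us$ subtracted if $j=v$ and a further $\lambda_us'$ subtracted if $j=v'$. For $w^2$ the inequality $\lambda_v\ge0$ is the second condition in~\eqref{triple}. For $w''$ the inequality $\lambda_{v'}\ge0$ is the third. All remaining inequalities $\lambda_j\ge0$ follow from $y_j,s,s'\in[0,1]$.

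(c) The anchor rows of $W$ form an upper triangular matrix $Z$ with unit diagonal. It is also the anchor submatrix of $M$. So $Z=YX$, where $Y$ consists of the anchor rows of $W'$ and $X$ consists of the anchor columns of $H'$. Since $Z$ is invertible, the inner dimension is exactly $r$.

For each $j$ choose $\sigma(j)$ with $Y(j,\sigma(j))X(\sigma(j),j)>0$. If $\sigma(j)=\sigma(l)$, then $Z(j,l)$ and $Z(l,j)$ are both positive, so $j=l$. After permuting and rescaling the inner indices, we may thus assume $Y(j,j)>0$ and $X(j,j)=1$. Then $X(j,l)>0$ implies $Z(j,l)>0$. Comparing anchor columns of $M$ gives $W=W'X$. Comparing anchor rows gives $ZH=YH'$, that is, $H'=XH$.

Put $y_j:=X(2,j)$ and $y'_j:=X(3,j)$ for $j\in J$. For each triple, put $s:=X(u,v)$ and $s':=X(u,v')$. Each of $w',w^2,w''$ has the form $\lambda X$ with $\lambda\ge0$. By the zero pattern of $X$, the first three entries of $\lambda$ agree with those of the row in question.

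The row $w'$ gives $y_j+y'_j\le1$. The row $w^2$ gives $\lambda_u=1-y_u$, and hence $y_v+(1-y_u)s\le1$. The row $w''$ gives $\lambda_u=2-y_u$, and hence $y_{v'}+(2-y_u)s'\le1$. From $XH\ge0$ we get
\[
s+2s'\ge1,\qquad c\cdot y\ge\tau,\qquad c\cdot y'\ge|c|-\tau.
\]
Since $y_j'\le1-y_j$ and $c\ge0$, the last inequality gives $c\cdot y\le\tau$. Now apply Lemma~\ref{L:normal}(b).
\end{proof}

\section{Hitting times and prescribed eigenvalues}\label{S:main}

We now turn $M$ into spectral data. Section~\ref{S:network} constructs $\mu_x$ and shows that it has a small representation when the system is solvable at $x$. Sections~\ref{S:skeleton}--\ref{S:bridges} analyze an arbitrary nonnegative matrix with the prescribed eigenvalues. Section~\ref{S:proof} assembles the proof of Theorem~\ref{T:main}.

\subsection{The network}\label{S:network}

Index the rows of $M$ by a set $R$ and the columns by a disjoint set $C$. Add one further index $*$, and identify $R\cup C\cup\{*\}$ with $\{1,\dots,d\}$. Put
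\[
K:=4d^4+1,\qquad q:=5K^4,\qquad L:=20rq,\qquad \ell_i:=L+5(i+Ki^2+K^2i^3+K^3i^4),
\]
so that $L<\ell_i<L+q$. Let $n:=rq+\sum_{i=1}^d\ell_i$.

\begin{lemma}\label{L:unique}
An integer has at most one representation
\begin{equation}\label{sig}
t=\sum_{i=1}^dn_i\ell_i+n_0q+\nu
\end{equation}
with nonnegative integer coefficients satisfying $\sum_{i\ge1}n_i\le4$ and $\nu\le4$.
\end{lemma}

\begin{proof}
The least nonnegative residue of $t$ modulo $q$ is $\nu+5(\sigma_1+K\sigma_2+K^2\sigma_3+K^3\sigma_4)$, where $\sigma_j:=\sum_{i\ge1}n_ii^j<K$. So $t$ determines $\nu$ and $\sigma_1,\dots,\sigma_4$. By Newton's identities, these power sums determine a multiset of at most four positive integers. This gives $n_1,\dots,n_d$, and then $n_0$.
\end{proof}

The \emph{network} has $n+1$ states: a hub $0$, a petal with $\ell_i$ states for each $i\in\{1,\dots,d\}$, and $r$ \emph{wires} with $q$ states each. Each petal and each wire is a directed path whose edges have weight $1$. The remaining edges are as follows.
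\begin{center}
\begin{tabular}{lll}
from & to & weight\\ \hline
hub & start of petal $i$ & $\alpha_i$\\
end of petal $i$ & hub & $1$\\
end of petal $i$ & start of petal $i$ & $\beta_i:=2^{-i\ell_i}$\\
end of petal $i\in R$ & start of wire $j$ & $\eps W(i,j)$\\
end of wire $j$ & start of wire $l\ge j$ & $\kappa U(j,l)$\\
end of wire $j$ & start of petal $k\in C$ & $H(j,k)$
\end{tabular}
\end{center}
Here $\kappa:=2^{-(d+1)q}$, and $\alpha_i:=\alpha:=1/(8d)$ for $i\ne*$. The numbers $\eps$ and $\alpha_*$ will be chosen in a moment. Let $B_x$ be the matrix of weights. It has some negative entries, because $H$ does.

With the hub deleted, $B_x$ is block triangular, and its polynomial $\chi$ is
\[
D(z):=(1-\kappa z^q)^r\prod_{i=1}^d(1-\beta_iz^{\ell_i}).
\]
Sum the weights of the excursions from the hub, marking each non-hub step by $z$. The result is
\begin{equation}\label{G}
G_x(z):=\sum_{i=1}^d\alpha_ig_i(z)+\alpha\eps\sum_{i\in R}\sum_{k\in C}g_i(z)F_{ik}(z)g_k(z),
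\end{equation}
where
\[
g_i(z):=\frac{z^{\ell_i}}{1-\beta_iz^{\ell_i}},\qquad F(z):=z^q\,W(I-\kappa z^qU)^{-1}H.
\]
By Cramer's rule, $DG_x$ is a polynomial of degree at most $n$. By the Schur complement formula,
\begin{equation}\label{schur}
\chi_{B_x}(z)=D(z)[1-zG_x(z)]=p_x(z).
\end{equation}

On a circle $|z|=2^j$ with $0\le j\le d$, we have $|g_k(z)|\le2^{1+d\ell_k}$ for $k\ne j$. On the same circles, the entries of $(I-\kappa z^qU)^{-1}$ are bounded in modulus by those of $(I-U/2)^{-1}$. We can therefore fix a power $\eps$ of $1/2$ such that, for all $x\in[0,1]^m$,
\begin{equation}\label{eps}
\begin{aligned}
\eps\sum_{k\in C}|F_{ik}(z)g_k(z)|&\le\tfrac12\quad\text{if } i\in R \text{ and } |z|\in\{1,2^i\},\\
\eps\sum_{i\in R}|g_i(z)F_{ik}(z)|&\le\tfrac12\quad\text{if } k\in C \text{ and } |z|=2^k.
\end{aligned}
\end{equation}
Since $g_i(1)\le2$, the terms of $G_x(1)$ other than $\alpha_*g_*(1)$ total at most $3/8$. We choose $\alpha_*=\alpha_*(x)>0$ to make $G_x(1)=1$. Then $G_x$ is affine in $x$. It determines $x$, because by Lemma~\ref{L:unique} the coefficient of $z^{\ell_i+\ell_k+q}$ is $\alpha\eps M(i,k)$.

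\begin{lemma}\label{L:degree}
For every $x$, the denominator of $G_x$ in lowest terms is $D$.
\end{lemma}

\begin{proof}
The zeros of distinct factors of $D$ lie on distinct circles. On the circle $|z|=2^i$, the coefficient of $g_i$ in~\eqref{G} is nonzero by~\eqref{eps}, or because $\alpha_*>0$ if $i=*$. So each zero of $1-\beta_iz^{\ell_i}$ is a pole.

Next write $U=I+N$ and $\omega=\kappa z^q$. Then
\[
(I-\omega U)^{-1}=\sum_{j=0}^{r-1}\frac{\omega^jN^j}{(1-\omega)^{j+1}},\qquad N^{r-1}=2^{r-1}e_1^Te_r.
\]
The matrix $WN^{r-1}H$ has exactly one nonzero entry, say in position $(i,k)$. Since $g_ig_k$ is finite and nonzero where $\omega=1$, each zero of $1-\kappa z^q$ is a pole of order $r$.
\end{proof}

\begin{lemma}\label{L:realize}
For every $x\in[0,1]^m$, $G_x$ is the generating function of a phase-type distribution $\mu_x$ of order at most $n+dq$. If the system is solvable at $x$, then statement {\rm(b)} of Theorem~\ref{T:main} holds.
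\end{lemma}

\begin{proof}
In each case we replace $B_x$ by a nonnegative irreducible matrix $B$ with the same $D$ and the same $G_x$.

For general $x$, delete the edges from wires to petals. For each $k\in C$ add a path of $q$ new states leading into the start of petal $k$, with unit weights. Connect the end of petal $i\in R$ to the first new state with weight $\eps M(i,k)$. Connect the end of wire $j$ to the first new state with weight $\kappa(UH)(j,k)$. These weights are nonnegative by Proposition~\ref{P:factor}(a). The function $G_x$ is unchanged, because
\[
F(z)=z^q\bigl[M+\kappa z^qW(I-\kappa z^qU)^{-1}UH\bigr].
\]

If the system is solvable at $x$, add no states. Instead replace $W,U,H$ by the nonnegative matrices $WX^{-1}$, $XUX^{-1}$, $XH$ of Proposition~\ref{P:factor}(b). This changes neither $F$ nor $D$.

In both cases the anchor rows and columns ensure that every wire communicates with the hub. The positive row of $M$ does the same for the new states. So $B$ is irreducible, and it is aperiodic because it has cycles of lengths $\ell_1$ and $\ell_1+1$.

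For $v\ne0$, let $h(v)>0$ be the total weight of the walks from $v$ that stop on first reaching the hub. This is finite because the zeros of $D$ lie outside the closed unit disk. Put $h(0):=1$. Since $G_x(1)=1$, we have $Bh=h$. So $P:=\diag(h)^{-1}B\diag(h)$ is an ergodic transition matrix with $\chi_P=p_x$ and $\chi_{P_0}=D$. Started from the distribution $P(0,\cdot)$, it hits $0$ at a time with generating function $G_x$.
\end{proof}

\subsection{The eigenvalues force the cycles}\label{S:skeleton}

In this subsection and the next, $B$ is an \emph{arbitrary} nonnegative matrix of size $n+1$ with $\chi_B=p_x$. By~\eqref{schur}, $\tr B^t=\tr B_x^t$ for all $t$. Call $t$ \emph{admissible} if the network has a closed walk of length $t$, where every listed edge is allowed whatever its weight. Since $B\ge0$, every closed walk of $B$ has admissible length.

A closed walk of the network traverses petals and wires only in full. Its length therefore has the form~\eqref{sig}, where $n_i$ counts traversals of petal $i$, $n_0$ counts traversals of wires, and $\nu$ counts visits to the hub. Inspection of the network gives the following rules.
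\begin{itemize}
\item Always $\nu\le\sum_{i\ge1}n_i$.
\item If $\nu=0$, then exactly one of $n_0,\dots,n_d$ is nonzero.
\item If $\nu=1$, then the nonzero members of $n_0,\dots,n_d$ are either a single $n_i$ with $i\ge1$, or else $n_0,n_i,n_k$ for one $i\in R$ and one $k\in C$.
\end{itemize}
If $t<5L$, then Lemma~\ref{L:unique} applies, and we call the coefficients in~\eqref{sig} the \emph{signature} of $t$. When two closed walks of $B$ are spliced at a common state and the total length is less than $5L$, their signatures add. Every closed walk that is not a cycle arises from such a splicing.

\begin{lemma}\label{L:skeleton}
The states of $B$ can be partitioned into a single state $0$ and sets $V_0,V_1,\dots,V_d$ with the following properties.

{\rm(a)} For $i\ge1$, the set $V_i$ induces a cycle of length $\ell_i$ and weight $\beta_i$. The only other edges within $V_i\cup\{0\}$ are one edge out of $0$ and one edge into $0$. They lie on a cycle of length $\ell_i+1$ and weight $\alpha_i$.

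{\rm(b)} The set $V_0$ is the disjoint union of $r$ cycles of length $q$, each of weight $\kappa$.
\end{lemma}

\begin{proof}
None of the signatures of $q$, $\ell_i$, $\ell_i+1$ is a sum of two signatures, so closed walks of these lengths are cycles. From the network,
\[
\tr B^q=rq\kappa,\qquad\tr B^{2q}=rq\kappa^2,\qquad\tr B^{\ell_i}=\ell_i\beta_i,\qquad\tr B^{\ell_i+1}=(\ell_i+1)\alpha_i.
\]
Let $V_0$ be the set of states on cycles of length $q$, and let $V_i$ be the set of states on cycles of length $\ell_i$. Then $|V_i|\ge\ell_i$. As in the trace inequalities of Loewy and London~\cite{LL}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(rq\kappa)^2\le|V_0|\sum_vB^q(v,v)^2\le|V_0|\tr B^{2q}=|V_0|\,rq\kappa^2,
\end{equation}
so $|V_0|\ge rq$.

For distinct $i,j\ge1$, none of $\ell_i+\ell_j$, $\ell_i+q$, $\ell_i+\ell_j+1$, $\ell_i+q+1$ is admissible. Hence $V_0,\dots,V_d$ are disjoint, and a cycle of length $\ell_i+1$ meets none of them except $V_i$. If these sets covered all the states, we would have $|V_i|\ge\ell_i+1$ for every $i\ge1$. That is impossible, since $d\ge2$ and there are only $n+1$ states. So exactly one state $0$ is left over, $|V_i|=\ell_i$, and $|V_0|=rq$.

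(a) There is no loop at $0$, since $1$ is not admissible. Any other cycle within $V_i\cup\{0\}$ meets $V_i$ and has length $t<2L$. So $t$ has one of the forms $n_0q$, $\ell_j$, $\ell_j+1$. As $t+\ell_i$ is admissible too, $t$ must be $\ell_i$ or $\ell_i+1$. Thus the cycle through $V_i$ has no chord, and a cycle of length $\ell_i+1$ leaves $0$, runs through all of $V_i$ in order, and returns. A further edge between $0$ and $V_i$ would put $0$ on a shorter cycle. That cycle would have length $\ell_i$, contradicting $0\notin V_i$. The traces give the weights.

(b) Equality holds throughout~\eqref{CS}. So $B^q(v,v)=\kappa$ for $v\in V_0$, and $B^q(u,v)B^q(v,u)=0$ for $u\ne v$. Suppose two distinct cycles of length $q$ share a state. Follow both from that state until, after the same number of steps, they are at different states $u$ and $v$. Passing through the shared state then gives walks of length $q$ from $u$ to $v$ and from $v$ to $u$, a contradiction.
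\end{proof}

We call the cycles $V_i$, $i\ge1$, the petals of $B$, and the cycles in (b) its wires. The \emph{start} and \emph{end} of a petal are the states entered from $0$ and leading to $0$.

\subsection{The eigenvalues force a factorization}\label{S:bridges}

Call an edge of $B$ \emph{extra} if it does not lie on a petal or a wire and does not join a petal to $0$. Use the same term for the network, where the edge from the end of a petal or wire to its own start counts as lying on it.

By Lemma~\ref{L:skeleton}, deleting the extra edges from $B$ and from $B_x$ leaves matrices with the same traces. Hence the total weight $\Delta_t$ of the closed walks of length $t$ that use an extra edge is the same for $B$ as for $B_x$.

\begin{lemma}\label{L:extra}
Suppose that a closed walk of $B$ uses an extra edge and has length $t<3L$. Then
\[
t=\ell_i+\ell_k+n_0q+1\quad\text{for some } i\in R,\ k\in C,\ n_0\ge1,
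\]
and the walk meets no petal other than $V_i$ and $V_k$.
\end{lemma}

\begin{proof}
Since $\Delta_t>0$, the network has a closed walk of length $t$ that uses an extra edge. As $U$ is triangular, that walk passes from a row petal through the wires to a column petal. The bound $t<3L$ leaves room for no further traversal of a petal, so $t$ has the stated form. If the walk of $B$ meets $V_j$, then $t+\ell_j<5L$ is admissible with $\nu=1$. This forces $j\in\{i,k\}$.
\end{proof}

Define a \emph{bridge} from $V_i$ to $V_k$ to be a walk from a state of $V_i$ to a state of $V_k$ whose intermediate states, of which there is at least one, are distinct and lie in $V_0$. If $i\ne k$, its \emph{completion} is the cycle that goes from $0$ along $V_i$ to the bridge, across the bridge, and along $V_k$ back to $0$.

\begin{lemma}\label{L:bridge}
{\rm(a)} Every cycle of $B$ that uses an extra edge meets at least two petals. On such a cycle, each maximal stretch of states in $V_0$ is the interior of a bridge.

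{\rm(b)} No edge joins two different petals, and no bridge joins a petal to itself.

{\rm(c)} No petal has both a bridge into it and a bridge out of it.
\end{lemma}

\begin{proof}
(a) A cycle that meets at most one petal has length at most $L+q+rq+1<2L$. By Lemma~\ref{L:extra} it uses no extra edge. A stretch in $V_0$ that is preceded or followed by the state $0$ could be closed up, through at most one petal, to give such a cycle with an extra edge.

(b) The argument just given excludes a bridge from a petal to itself. An edge from $V_i$ to $V_k$ would give a cycle through $0$, $V_i$, and $V_k$ of length at most $\ell_i+\ell_k+1$. This contradicts Lemma~\ref{L:extra}.

(c) Suppose there are bridges from $V_i$ to $V_k$ and from $V_k$ to $V_j$. Their completions have lengths $t_1,t_2\le2(L+q)+rq+1$, so $t_1+t_2<5L$. By Lemma~\ref{L:extra},
\[
t_1=\ell_i+\ell_k+n_0q+1,\qquad t_2=\ell_k+\ell_j+n_0'q+1.
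\]
Traverse one completion and then the other, but pass directly from the end of $V_k$ to its start instead of going through $0$. This closed walk has length $t_1+t_2-1$. If $j\ne i$, its signature has $\nu=1$ and involves three petals, which is not allowed. If $j=i$, bypass $0$ at $V_i$ as well. The length $t_1+t_2-2$ has $\nu=0$ and involves two petals, which is not allowed either.
\end{proof}

\begin{proposition}\label{P:rank}
We have $M=W'H'$ with $W',H'\ge0$ and inner dimension at most $r$. The entries of $H'$ lie in the field generated by the entries of $B$.
\end{proposition}

\begin{proof}
For $i\in R$ and $k\in C$, put $t_{ik}:=\ell_i+\ell_k+q+1$. From the network,
\begin{equation}\label{Delta}
\Delta_{t_{ik}}=t_{ik}\,\alpha\eps\,M(i,k).
\end{equation}

We first identify the closed walks of $B$ counted by $\Delta_{t_{ik}}$. Such a walk is a cycle. Indeed, if it were spliced from two closed walks, then by Lemma~\ref{L:extra} the one containing an extra edge would take up the whole signature.

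By Lemmas~\ref{L:extra} and~\ref{L:bridge}(a), this cycle meets $V_i$ and $V_k$ and no other petal. It passes from one of them to the other only by a bridge or through $0$. By Lemma~\ref{L:bridge}(c), all its bridges point the same way. Every passage in the opposite direction therefore goes through $0$, which can happen only once. So the cycle is the completion of a single bridge between $V_i$ and $V_k$.

In particular, there is such a bridge whenever $M(i,k)>0$. By Proposition~\ref{P:factor}(a), the bipartite graph of positive entries of $M$ is connected. Lemma~\ref{L:bridge}(c) then shows that these bridges all point from rows to columns, or all from columns to rows. Replacing $B$ by its transpose if necessary, we assume the former.

For $v\in V_0$, let $a(i,v)$ be the total weight of the walks of length $\ell_i+1$ from $0$ to $v$ that move first in $V_i$ and then in $V_0$. Let $b(v,k)$ be the total weight of the walks of length $\ell_k+q$ from $v$ to $0$ that move first in $V_0$ and then in $V_k$.

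A completion of length $t_{ik}$, started at $0$, has at most $\ell_i$ states in $V_i$ and at most $\ell_k$ states in $V_k$. So it is in $V_0$ after $\ell_i+1$ steps. Conversely, joining a walk counted by $a(i,v)$ to one counted by $b(v,k)$ gives a closed walk of length $t_{ik}$ with an extra edge. Each cycle has $t_{ik}$ possible starting points, so~\eqref{Delta} becomes
\begin{equation}\label{cut}
\alpha\eps\,M(i,k)=\sum_{v\in V_0}a(i,v)\,b(v,k).
\end{equation}

Say that $v$ is \emph{used} if $a(i,v)b(v,k)>0$ for some $i,k$. Suppose that two used states $v,v'$ lie on the same wire, with $v'$ at $\delta$ steps after $v$ and $0<\delta<q$. Choose $i,k$ with $a(i,v)>0$ and $b(v',k)>0$. Joining the corresponding walks along the wire gives a closed walk of length $t_{ik}+\delta<3L$. It uses an extra edge and meets $V_i$ and $V_k$. By Lemma~\ref{L:extra}, $q$ divides $\delta$, a contradiction. So at most $r$ states are used, and~\eqref{cut} is the required factorization.
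\end{proof}

\subsection{Proof of the main theorem}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply the construction to the system of Lemma~\ref{L:system}. Lemma~\ref{L:realize} provides $\mu_x$ and shows that (a) implies (b).

Suppose (b) holds. The return time to $0$ has generating function $1-\chi_P/\chi_{P_0}=zG_x$. In particular $P(0,0)=0$, and the chain started from $P(0,\cdot)$ hits $0$ at a time with law $\mu_x$. This is (c). Passing to the generator $P-I$ shows that (c) implies (d).

Suppose (d) holds, with initial row vector $a$, transient generator $Q$ of size $n'\le n$, and column vector $b$ of absorption rates. Put $A:=Q+I$. The Laplace transform of $\mu_x^{\rm c}$ at $\theta$ is $G_x(1/(1+\theta))$, and it is also $a(\theta I-Q)^{-1}b$. Hence
\[
G_x(z)=z\,a(I-zA)^{-1}b.
\]
By Lemma~\ref{L:degree}, $D$ divides $\chi_A$. So $n'=n$ and $\chi_A=D$. The bordered matrix
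\begin{equation}\label{border}
B:=\begin{pmatrix}0&a\\ b&A\end{pmatrix}
\end{equation}
is Metzler, and $\chi_B(z)=D(z)[1-zG_x(z)]=p_x(z)$. This is (e).

Finally, suppose (e) holds. The network has no closed walk of length $2$, so $\tr B^2=0$, and $B\ge0$ as in~\eqref{metzler}. Propositions~\ref{P:rank} and~\ref{P:factor}(c) give (a).
\end{proof}

\begin{remark}\label{R:stat}
Statements (a)--(e) are also equivalent to the following: the function $p_x(z)/[(1-z)D(z)]$, normalized to equal $1$ at $z=1$, is $\EE_\pi z^{T_0}$ for some irreducible chain with at most $n+1$ states. Indeed, (b) implies this by~\eqref{brown}. Conversely, for such a chain,~\eqref{brown} and evaluation at $z=0$ give $\chi_P/\chi_{P_0}=1-zG_x$. Then (c) follows as above.
\end{remark}

\begin{remark}
By the proof of Lemma~\ref{L:realize}, every $p_x$ becomes realizable by an ergodic chain once at most $dq$ zero eigenvalues are appended. So the conditions of Boyle and Handelman~\cite{BH} hold on the whole cube, and $S$ is cut out solely by the limit on the number of states.
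\end{remark}

\section{Consequences for the two inverse problems}\label{S:cons}

When the system has rational coefficients, the construction runs in polynomial time. The numbers $r,d,q,L,n$ are polynomial in the size of the system. The bounds preceding~\eqref{eps} allow a choice of $\eps$ with polynomially many bits. For rational $x$, the polynomial $p_x$ and the chain with at most $n+dq$ transient states in Lemma~\ref{L:realize} are then obtained by rational linear algebra.

\begin{proof}[Proof of Corollary~\ref{C:complete}]
Both problems lie in $\ER$. One takes the entries of the desired matrix and of its powers as unknowns. In (b) one matches the traces. In (a), if the given chain has $N$ transient states, one matches the first $N+n$ probabilities, or the first $N+n$ Taylor coefficients of the densities at $0$. This suffices because the difference of the two sequences satisfies a linear recurrence of order $N+n$.

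For hardness we use a theorem of Abrahamsen, Adamaszek, and Miltzow~\cite{AAM}. It is $\ER$-complete to decide the solvability of a list of equations of the forms $\xi_a=1$, $\xi_a+\xi_b=\xi_c$, and $\xi_a\xi_b=1$, in variables ranging over $[1/2,2]$. Substitute $\xi_a=2y_a$, impose $y_a\ge1/4$ with a slack variable, and add a variable equal to $1/4$. This gives a system in our sense. Now apply the construction with $m=0$. For generators, shift all the eigenvalues by $-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:algebra}]
(a) Let $S$ be the curve $x_2=x_1^{2^k}$ in $[0,1]^2$. It is given by a system with $k$ product equations, so $n\le k^{C}$ for an absolute constant $C$ and all $k\geq2$. Also $n\to\infty$ with $k$.

The coefficients of $p_x$, $D$, and $DG_x$ are affine in $x$. So a description of either kind restricts to a description of $S$ by polynomials in $(x_1,x_2)$ of no larger degree. At each point of $S$, one of these polynomials that is not identically zero must vanish. Otherwise $S$ would contain a relative neighborhood of that point in the square. Hence one of them vanishes at infinitely many points of $S$. It is then divisible by the irreducible polynomial $x_2-x_1^{2^k}$, and has degree at least $2^k$.

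(b) After subtracting an integer we may assume $\xi\in[0,1]$. The minimal polynomial of $\xi$ and an isolating rational interval give a solvable rational system in which $y_1=\xi$ is forced. Apply the construction with $m=0$. By Propositions~\ref{P:rank} and~\ref{P:factor}(c), the field generated by any nonnegative $B$ of size $n+1$ with $\chi_B=p_x$ contains $\xi$. The law $\mu_x$ has order exactly $n$. Any representation of that order yields such a $B$ over its own field, by~\eqref{border}.
\end{proof}

\begin{remark}
The eigenvalues in our construction are specified through a polynomial, and most of them are not real. Our method says nothing about whether the inverse eigenvalue problem remains $\ER$-hard for real spectra, or for reversible chains when only the eigenvalues of $P$ are prescribed.
\end{remark}

\appendix

\section{Reduction to normal form}

\begin{proof}[Proof of Lemma~\ref{L:system}]
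By the finiteness theorem \cite[Theorem~2.7.2]{BCR}, a closed semialgebraic set has the form $S=\bigcup_i\bigcap_j\{f_{ij}\ge0\}$ with finitely many polynomials $f_{ij}$. Let $\Gamma>0$ bound all the $f_{ij}$ on the cube. Then $x\in[0,1]^m$ lies in $S$ if and only if
\[
\prod_i\sum_j\bigl(f_{ij}(x)-\Gamma\zeta_{ij}\bigr)^2=0
\]
for some $\zeta_{ij}\in[0,1]$. Introduce a variable for each monomial, building it up one factor at a time by product equations. All these variables lie in $[0,1]$, and the displayed equation is linear in them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:normal}]
First replace each equation $y_ay_b=y_c$ by
\[
y_b+y_{b'}=1,\qquad y_c+y_{c'}=y_a,\qquad y_c\ge y_ay_b,\qquad y_{c'}\ge y_ay_{b'},
\]
with new variables $y_{b'},y_{c'}\in[0,1]$. Adding the two inequalities shows that both must hold with equality. So this list is equivalent to the original equation.

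Next replace each inequality $y_c\ge y_ay_b$ by a triple of new variables satisfying~\eqref{triple} and
\[
y_u=1-y_b,\qquad y_v=1-y_c,\qquad 2(1-y_{v'})=1-y_a+y_b-y_c.
\]
The last two conditions in~\eqref{triple} then read
\[
sy_b\le y_c,\qquad 2s'(1+y_b)\le1-y_a+y_b-y_c.
\]
Adding them and using $s+2s'\ge1$ gives $2s'\le1-y_a$. So $s\ge y_a$, and hence $y_c\ge y_ay_b$. Conversely, if $y_c=y_ay_b$, then $s=y_a$ and $s'=(1-y_a)/2$ satisfy~\eqref{triple}, and $1-y_{v'}=(1-y_a)(1+y_b)/2$ lies in $[0,1]$. Replacing $s$ and $s'$ by their minima with $1$ always preserves~\eqref{triple}.

Finally, add the equations $y_j=x_j$ for $j\le m$. For every variable $y$ add a variable $\bar y$ and the equation $y+\bar y=1$. In the other equations, replace $-y$ by $\bar y-1$ to make the coefficients nonnegative. Then add to each of them a large fixed multiple $\Gamma$ of the equation $y_1+\bar y_1=1$. This increases $\tau$ by $\Gamma$ and $|c|$ by $2\Gamma$, so that $0<\tau<|c|$ for all $x\in[0,1]^m$. The equations that came from $y_j=x_j$ have $\tau=x_j+\Gamma$, and these determine $x$.
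\end{proof}

\end{document}
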